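\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\es}{\varnothing}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\Ebar}{\overline{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
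\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of Multiplicity $2^k$ for Shimura Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manning proved that, under standard hypotheses, a mod $\ell$ Galois representation occurs with multiplicity $2^k$ in the cohomology of a Shimura curve or Shimura set of minimal level. Here $k$ counts the primes of the discriminant at which the representation is scalar. We give a short proof. It keeps Manning's idea that the patched module is determined by its self-duality, but replaces the computation of a class group by a common divisor argument in a power series ring. It also needs no structure theorem for Steinberg deformation rings.
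\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and statement of the theorem}

The Taylor--Wiles--Kisin method turns a space of automorphic forms into a maximal Cohen--Macaulay module $M_\infty$ over a ring $R_\infty$ built from local deformation rings. The number of generators of $M_\infty$ is a mod $\ell$ multiplicity. If $R_\infty$ is regular then $M_\infty$ is free, and this is how Diamond \cite{Dia} and Fujiwara obtained multiplicity one. For a quaternion algebra, $R_\infty$ can be singular and multiplicity one can fail. We give a new proof of Manning's formula for the multiplicity. The terminology is explained in Section \ref{ssec:notation}.

\begin{thm}[{Manning \cite[Theorem 1.1]{Man}}]\label{main}
Let $D$ be a quaternion algebra of discriminant $\D$ over a totally real field $F$, split at $d\le 1$ infinite places. Let $\ell$ be an odd prime, unramified in $F$ and coprime to $\D$. Suppose that the irreducible representation $\rhobar:G_F\to\GL_2(\overline{\F}_\ell)$ has the following properties.
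\begin{enumerate}
\item It is automorphic for $D$.
\item It is finite flat at every $v\mid\ell$.
\item\label{vexing} At each ramified place $v$ with $\Nm(v)\equiv-1\pmod\ell$, it is irreducible on $I_v$ or absolutely reducible on $G_v$.
\item\label{stein} At each $v\mid\D$ it is Steinberg, and $\Nm(v)\not\equiv-1\pmod\ell$.
\item\label{TW} It remains absolutely irreducible on $G_{F(\zeta_\ell)}$.
\end{enumerate}
Then its multiplicity at a minimal level at which it occurs is $2^k$, where $k$ is the number of $v\mid\D$ such that $\rhobar$ is unramified at $v$ and $\rhobar(\Frob_v)$ is scalar.
\end{thm}

\subsection{Some history}

Ribet \cite{Rib} found the first cases of multiplicity two. Further results are due to Yang, Helm, and Cheng and Fu; see \cite[\S1.2]{Man}. The formula is a case of a conjecture of Buzzard, Diamond and Jarvis \cite{BDJ}.

Manning's proof starts from Shotton's description of the Steinberg deformation rings \cite{Sho}, including their flatness, Cohen--Macaulayness and generic smoothness. It recognizes $R_\infty/\lambda$ as the completion of a toric ring, and computes the class group of that ring using toric divisors. A blowup and a calculation on a formal scheme show that completion does not change the class group. Finally, self-duality gives an equation $2[M]=[\omega]$, which has a unique solution.

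Funck and Shotton \cite{FS} have since computed the class group before completion in another way, using a resolution of singularities. The completion step can instead be quoted from general results on toric or log-regular rings \cite{Wlo,Ish}. The method has been adapted to other settings in \cite{IKM,Man2,DL}. All earlier proofs of Theorem \ref{main} that we know go through the class group.

\subsection{Overview of the proof}

Suppose that $k=1$, and ignore smooth variables. Give the variables of $P=\F[[x,y,a,b]]$ the weights $1,1,-2,-2$, and let $P_n$ be the part of weight $n$. The ring $R_\infty/\lambda$ turns out to be $P_0$, whose canonical module is $P_2$. Embed $M=M_\infty/\lambda$ in some $P_n$ so that its elements have no common factor in $P$. The self-duality $M\times M\to P_2$ then has the form $(f,f')\mapsto cff'$ with $c\in P$. Perfectness makes $c$ divide every element of $P_{2-n}$, so $c$ is a unit. Hence $n=1$ and $M=P_1=P_0x+P_0y$.

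This argument, Proposition \ref{key}, works directly in the complete ring and for all $k$ at once. Moreover, we only need to know that $R_\infty/\lambda$ is a \emph{quotient} of $P_0$, which follows by multiplying two $2\times2$ matrices. The depth of $M_\infty$ supplies everything else that we need about the ring.

Section \ref{sec:patching} constructs $M_\infty$, including its self-duality. This is standard patching with two economies. An invertible Hecke operator removes the need to pass to a sufficiently small level, and the Krull--Schmidt theorem saves us from comparing the Galois action with the pairing.

The use of self-duality, the reduction modulo $\lambda$, the monomial model of the singularity and the idea behind Theorem \ref{endo} are Manning's. The relations in Lemma \ref{local} are those found by Shotton. That divisorial ideals of a ring of torus invariants are modules of semi-invariants is classical (see \cite{BG}), and it suggested Proposition \ref{key}. Auxiliary primes are a familiar way to handle torsion in arithmetic groups (see \cite{DDT}). No result of \cite{Man} or \cite{Sho} is used.

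\subsection{Definitions and notation}\label{ssec:notation}

Let $E/\Q_\ell$ be a sufficiently large finite extension, with integers $\O$, uniformizer $\lambda$ and residue field $\F$. Write $\e$ for the cyclotomic character and $m_R$ for the maximal ideal of a local ring $R$. Class field theory sends a uniformizer $\varpi_v$ to an arithmetic Frobenius $\Frob_v$. Let $\eta$ be the Teichm\"uller lift of $\overline\e^{\,-1}\det\rhobar$, and put $\psi=\e\eta$.

Let $D_f^\times$ be the finite adelic points of $D^\times$, with centre $Z$. As $\rhobar$ is odd, $\eta$ is a character of $Z/F^\times$. Fix a maximal order $\O_D$, and identify $\O_{D,v}$ with $M_2(\O_{F,v})$ for $v\nmid\D$. As usual, $K_0(v^n)$ consists of the elements of $\GL_2(\O_{F,v})$ that are upper triangular modulo $v^n$, and $K_1(v^n)$ of those with bottom row $(0,1)$ modulo $v^n$. For an open subgroup $L\subseteq D_f^\times$, compact modulo $Z$, put
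\[X_L=D^\times\backslash(D_f^\times\times\mathcal H)/L,\]
where $\mathcal H$ is a point if $d=0$ and $\mathbb C\smallsetminus\mathbb R$ if $d=1$.

A \emph{level} is a compact open subgroup $K=\prod K_v\subseteq\prod\O_{D,v}^\times$ with a continuous character $\theta:K\to\O^\times$ of order prime to $\ell$, such that $(K_v,\theta_v)=(\O_{D,v}^\times,1)$ for $v\mid\D$. In \cite{Man} one has $\theta=1$, and the reader may assume this. Let $S^D(K,\theta)$ be the $\theta$-eigenspace in $H^d(X_{\ker\theta},\O)$. Let $\Sigma$ consist of the places dividing $\ell\D$ and those where $(K_v,\theta_v)\neq(\O_{D,v}^\times,1)$. For $\rhobar$ unramified outside $\Sigma$, let $m$ be the maximal ideal of $\O[T_v,S_v]_{v\notin\Sigma}$ at which $T_v=\tr\rhobar(\Frob_v)$ and $\Nm(v)S_v=\det\rhobar(\Frob_v)$. The \emph{multiplicity} of $\rhobar$ is
\[\nu=2^{-d}\dim_\F\big(S^D(K,\theta)/\lambda\big)[m],\]
and $\rhobar$ \emph{occurs} at this level if $\nu>0$. Manning also puts $T_v$ and $S_v$ for $v\mid\ell$ in the Hecke algebra. We show in Section \ref{ssec:end} that this does not change $\nu$.

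By Chebotarev, $Z$ acts on the eigenspace above through $\overline\eta$. So if $\rhobar$ occurs, then $\theta=\eta$ on $K\cap Z$, and we extend $\theta$ to $KZ$ by $\eta$. We write $\pi$ for an infinite-dimensional cuspidal automorphic representation of $D^\times$ of parallel weight two, and $\rho_\pi$ for its Galois representation. At good places, $\rho_\pi(\Frob_v)$ has characteristic polynomial $X^2-T_vX+\Nm(v)S_v$.

\begin{defn}\label{minimal}
A level at which $\rhobar$ occurs is \emph{minimal} if $(K_v,\theta_v)=(\O_{D,v}^\times,1)$ for $v\mid\ell$, and the following hold for $v\nmid\ell\D$.
\begin{itemize}
\item[(M1)] Suppose that $\rho_\pi$ lifts $\rhobar$ with determinant $\psi$, and that the $\theta_v$-eigenspace of $K_v$ in $\pi_v$ is nonzero. Then this eigenspace is a line, and $\rho_\pi$ is minimally ramified at $v$ in the sense of \cite[\S2.4.4]{CHT}.
\item[(M2)] For some Atkin--Lehner element $W_v\in\GL_2(F_v)$, the map $g\mapsto g^*=\det(g)W_v^{-1}g^{-1}W_v$ preserves the group $K_vF_v^\times$ and the character $\theta$ on it.
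\end{itemize}
\end{defn}

Both conditions are automatic outside $\Sigma$, where we take $W_v=1$. Lemma \ref{standard} uses hypothesis (\ref{vexing}) to verify them for the usual minimal level. This is $K_1(\mathfrak n)$, with $\mathfrak n$ the prime-to-$\ell\D$ conductor of $\rhobar$, at places where no twist lowers the conductor (as in \cite[\S1.1.2]{MS}). At the other places it is a twist of such a level. That $\rhobar$ occurs at minimal level is the separate matter of level lowering, which \cite{Man} also takes as known.

\begin{rem}
In \cite{Man} a minimal level is defined as one that is maximal under inclusion among the levels at which $\rhobar$ occurs. Minimal ramification, multiplicity one in characteristic zero and Hecke equivariant duality are then used as known properties of such a level \cite[\S\S2.1, 4.4]{Man}. Definition \ref{minimal} spells out these properties. Maximality alone is not enough for the theorem to be true. For example, take $D=M_2(\Q)$ and the $11$-torsion of an elliptic curve of conductor $53$, so that $k=0$. The preimage of $\mathfrak S_4\subset\PGL_2(\F_{53})$ is a maximal subgroup of $\GL_2(\Z_{53})$. It has at least three orbits on $\mathbb P^1(\F_{53})$, so it fixes a plane in the Steinberg representation, and $\nu\ge2$ at that level.
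\end{rem}

From now on we assume the hypotheses of Theorem \ref{main} and fix a minimal level $(K,\theta)$.

\subsection{Endomorphisms of Hecke modules}

The proof also gives the version of \cite[Theorem 1.2]{Man} with fixed central character.

\begin{thm}\label{endo}
Let $H$ be the part of $S^D(K,\theta)_m$ on which $Z$ acts by $\eta$, and let $\T\subseteq\End_\O(H)$ be generated over $\O$ by the $T_v$ with $v\notin\Sigma$. Then $H\cong M^{\oplus2^d}$ for a $\T$-module $M$ with $\End_\T(M)=\T$.
\end{thm}

\section{Galois Deformation Rings}

\subsection{Local deformation rings}

For $v\in\Sigma$, let $R_v^\square$ be the universal ring for lifts of $\rhobar|_{G_v}$ with determinant $\psi$. We choose a quotient $R_v$, defined by a condition that is invariant under conjugation.

For $v\mid\ell$ we take the flat (Fontaine--Laffaille) lifts. Then $R_v$ is a power series ring over $\O$ in $3+[F_v:\Q_\ell]$ variables \cite[\S2.4.1]{CHT}. For $v\nmid\ell\D$ we take the minimally ramified lifts. Then $R_v$ is a power series ring over $\O$ in three variables \cite[\S2.4.4]{CHT}. (As $\ell$ is odd, fixing the determinant removes one variable from the rings in \cite{CHT}.)

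Now let $v\mid\D$ and $q=\Nm(v)$. A representation of $G_v$ is \emph{Steinberg} if it has the form $\chi\otimes\mat{\e}{*}{0}{1}$ with $\chi$ unramified. For a Steinberg lift of $\rhobar|_{G_v}$ with determinant $\psi$, we have $\chi^2=\eta|_{G_v}$ and $(1+q)\overline\chi(\Frob_v)=\tr\rhobar(\Frob_v)$. By hypothesis (\ref{stein}), these equations determine $\chi$. We define $R_v$ to classify the lifts $\chi\otimes r$ such that
\begin{equation}\label{eqs}
\tr r(g)=1+\e(g),\qquad\big(r(g)-\e(g)\big)\big(r(h)-1\big)=0\qquad(g,h\in G_v).
\end{equation}
Every Steinberg lift with determinant $\psi$ satisfies \eqref{eqs}. Put
\[\Sc=\F[[ax^2,axy,ay^2,bx^2,bxy,by^2]]\subset\F[[x,y,a,b]].\]

\begin{lemma}\label{local}
Let $v\mid\D$. If $\rhobar|_{G_v}$ is scalar, then $R_v/\lambda$ is a quotient of $\Sc$. Otherwise it is a quotient of a power series ring over $\F$ in three variables.
\end{lemma}

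\begin{proof}
Choose a basis in which $\rbar=\mat{\overline\e}{*}{0}{1}$. The universal $r$ is trivial on the kernel of the tame character $I_v\to\Z_\ell$, since $\rbar$ is. So $R_v/\lambda$ is topologically generated by the entries of $A=r(\sigma)-1$ and $B=r(\Frob_v)-1$, where $\sigma\in I_v$ lifts a generator of $\Z_\ell$.

Suppose that $q\not\equiv1\pmod\ell$. By \eqref{eqs}, $e=B/(q-1)$ is an idempotent of rank one with $eA=A$ and $Ae=0$. We may choose the basis so that $\overline e=\diag(1,0)$. Then $e=h\diag(1,0)h^{-1}$ and $A=h\mat{0}{X_3}{0}{0}h^{-1}$ for some $h=\mat{1}{X_1}{X_2}{1}$ congruent to $1$. Thus $X_1,X_2,X_3$ generate.

Suppose that $q\equiv1\pmod\ell$. By \eqref{eqs} we can write
\[A=\begin{pmatrix}A_1&-A_0\\A_2&-A_1\end{pmatrix},\qquad B=\begin{pmatrix}B_1&-B_0\\B_2&-B_1\end{pmatrix},\]
and $A^2=AB=B^2=0$. Multiplying out, these equations say that each of $A_iA_j$, $A_iB_j$ and $B_iB_j$ depends only on $i+j$. If $\rbar\ne1$, then $A_0$ or $B_0$ is a unit, say $A_0$. The relations then express $A_2,B_1,B_2$ in terms of $A_0,A_1,B_0$.

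If $\rbar=1$, all six entries lie in the maximal ideal. In a monomial in them, the relations let us move $1$ from any subscript to any other, as long as the subscripts stay in $\{0,1,2\}$. So the monomial depends only on its degree in the $A_i$, its degree in the $B_i$, and the sum of its subscripts. Hence $ax^{2-i}y^i\mapsto A_i$, $bx^{2-i}y^i\mapsto B_i$ defines a surjection $\Sc\to R_v/\lambda$.
\end{proof}

The next lemma is well known. It only serves to show that Definition \ref{minimal} covers the usual levels. Its proof records the Atkin--Lehner formula that we use later.

\begin{lemma}\label{standard}
Let $v\nmid\ell\D$. Choose a character $\chi$ of $G_v$, of order prime to $\ell$, for which the conductor exponent $n$ of $\rbar=\overline\chi^{-1}\otimes\rhobar|_{G_v}$ is least. Then (M1) and (M2) hold if $K_1(v^n)\subseteq K_v\subseteq K_0(v^n)$ and $\theta_v=\chi\circ\det$.
\end{lemma}

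\begin{proof}
Condition (M2) follows from the formula
\begin{equation}\label{AL}
\begin{pmatrix}g_{11}&g_{12}\\g_{21}&g_{22}\end{pmatrix}^*=\begin{pmatrix}g_{11}&\varpi_v^{-n}g_{21}\\\varpi_v^ng_{12}&g_{22}\end{pmatrix}\qquad\text{for }W_v=\begin{pmatrix}0&1\\-\varpi_v^n&0\end{pmatrix}.
\end{equation}
For (M1), put $r=\chi^{-1}\otimes\rho_\pi|_{G_v}$. Its conductor exponent is at most $n$ by local-global compatibility. It has the same Swan conductor as $\rbar$, and $\dim r^{I_v}\le\dim\rbar^{I_v}$. So the exponent is exactly $n$, these dimensions are equal, and the eigenspace is the line of twisted new vectors.

If $\rbar^{I_v}\ne0$, then $r|_{I_v}$ is an extension of the character $\det r|_{I_v}$, which has order prime to $\ell$, by the trivial character. It is trivial if $\rbar|_{I_v}$ is, and hence $r$ is minimally ramified. If $\rbar^{I_v}=0$, then $\rbar$ is irreducible by the choice of $n$. A nonzero element of $H^0(G_v,\ad^0\rbar(1))$ would then be a nonscalar isomorphism $\rbar\cong\rbar\otimes\overline\e$. This would make $\rbar|_{I_v}$ reducible and $\Nm(v)\equiv-1$, contrary to hypothesis (\ref{vexing}). So $H^2(G_v,\ad^0\rbar)=0$, and $R_v^\square$ is smooth of relative dimension three. It therefore equals its minimally ramified quotient.
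\end{proof}

\subsection{Global deformation rings}

Let $Q$ be a finite set of places outside $\Sigma$. Let $R_Q$ be the universal ring for deformations of $\rhobar$ with determinant $\psi$ that are unramified outside $\Sigma\cup Q$. Adding a framing at each place of $\Sigma$ gives an algebra $R_Q^\square$ over $\widehat\bigotimes_{v\in\Sigma}R_v^\square$. It is a power series ring over $R_Q$ in $4|\Sigma|-1$ variables.

We quote the existence of Taylor--Wiles primes \cite[Proposition 3.2.5]{Kis}; see also \cite[\S5]{KW}. It requires that $\rhobar$ be odd and satisfy hypothesis (\ref{TW}). The extra condition for $\ell=5$ holds because $[F(\zeta_5):F]=4$.

\begin{prop}\label{TWprimes}
There is an integer $r$ such that, for every $n\ge1$, some set $Q_n$ of $r$ places outside $\Sigma$ has the following properties. For $v\in Q_n$, we have $\Nm(v)\equiv1\pmod{\ell^n}$, and $\rhobar(\Frob_v)$ has distinct eigenvalues $\alpha_v,\beta_v$. The ring $R_{Q_n}^\square$ is topologically generated over $\widehat\bigotimes_{v\in\Sigma}R_v^\square$ by $g=r+|\Sigma|-1-[F:\Q]$ elements.
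\end{prop}

Let $R_\infty$ be a power series ring in $g$ variables over $\widehat\bigotimes_{v\in\Sigma}R_v$, and put $t=r+4|\Sigma|-1$. By Lemma \ref{local}, $R_\infty/\lambda$ is a quotient of
\[\Rc=\Sc^{\widehat\otimes k}[[z_1,\dots,z_s]],\qquad\text{where }3k+s=3|\Sigma|+[F:\Q]+g=t.\]

\section{Self-Dual Modules}

Put $S_\infty=\O[[u_1,\dots,u_t]]$. The following theorem uses nothing about the complete Noetherian local ring $R_\infty$ except that $R_\infty/\lambda$ is a quotient of $\Rc$.

\begin{thm}\label{self-dual}
Suppose given a local $\O$-algebra map $S_\infty\to R_\infty$ and an $R_\infty$-module $M_\infty$ such that:
\begin{enumerate}
\item $M_\infty$ is finite free over $S_\infty$;
\item $M_\infty\cong\Hom_{S_\infty}(M_\infty,S_\infty)$ as $R_\infty$-modules;
\item the fibre of $M_\infty$ at some prime of $R_\infty$ is one-dimensional.
\end{enumerate}
Then $\dim_\F M_\infty/m_{R_\infty}M_\infty=2^k$. Moreover, $R_\infty/m_{S_\infty}R_\infty$ acts faithfully on $M_\infty/m_{S_\infty}M_\infty$.
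\end{thm}

\subsection{Weights}

Let $P$ be the power series ring over $\F$ in $z_1,\dots,z_s$ and in $x_i,y_i,a_i,b_i$ for $1\le i\le k$. It is a unique factorization domain. Let $e_1,\dots,e_k$ be the standard basis of $\Z^k$. Give $x_i,y_i$ weight $e_i$, give $a_i,b_i$ weight $-2e_i$, and give the $z_j$ weight $0$. For $\bn\in\Z^k$, let $P_\bn$ be the space of series all of whose monomials have weight $\bn$. Then $P_0=\Rc$, and the projections $P\to P_\bn$ are $\Rc$-linear. Write $\one=(1,\dots,1)$ and $\two=(2,\dots,2)$.

\begin{lemma}\label{weights}\leavevmode
\begin{enumerate}
\item $\Rc$ is a Cohen--Macaulay domain of dimension $t$, with canonical module $P_\two$.
\item For each $\bn$, the elements of $P_\bn$ have no common prime factor in $P$.
\item $P_\one$ has a minimal generating set of size $2^k$, and $P_\one P_\one=P_\two$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The monomials of weight zero form a positive normal affine semigroup of rank $3k+s$. By the theorem of Hochster, Danilov and Stanley \cite[Theorem 6.3.5]{BH}, the ring of such a semigroup is Cohen--Macaulay, and its canonical module is spanned by the monomials in the relative interior of the cone. Some monomial of weight zero involves every variable, so the interior monomials are those divisible by the product $\xi$ of all the variables. As $\xi$ has weight $-\two$, the canonical module of the completion $\Rc$ is $\xi P_\two$.

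(2) There is a monomial of weight $\bn$ in the $x_i,a_i$ alone, and another in the $y_i,b_i$ alone.

(3) Consider the $2^k$ monomials obtained by choosing $x_i$ or $y_i$ for each $i$. Every monomial of weight $\one$ is divisible by one of them, and every monomial of weight $\two$ by a product of two of them. They all have degree $k$, so they are independent modulo $m_\Rc P_\one$.
\end{proof}

\begin{prop}\label{key}
Let $M$ be a finite torsion-free $\Rc$-module of rank one, with a bilinear pairing $M\times M\to P_\two$ that induces an isomorphism $M\cong\Hom_\Rc(M,P_\two)$. Then $M\cong P_\one$, and the values of the pairing generate $P_\two$.
\end{prop}

\begin{proof}
Fix $0\ne f_0\in M$. Among the $\Rc$-linear embeddings $M\to P$, choose one for which the image of $f_0$ has least order as a power series. Some projection $P\to P_\bn$ preserves this order, so we may assume that $M\subseteq P_\bn$. (A nonzero map $M\to P$ is automatically injective.) No prime of $P$ divides every element of $M$, since dividing by it would lower the order.

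As $M$ has rank one, the pairing is $(f,f')\mapsto cff'$ for some $c$ in the fraction field of $P$. We have $cf^2\in P$ for every $f\in M$, so $c\in P$ by unique factorization. Since $cf_0^2\in P_\two$, it follows that $c\in P_{\two-2\bn}$.

Multiplication by an element of $P_{\two-\bn}$ is a map $M\to P_\two$, so it is given by pairing with an element of $M$. That is,
\[P_{\two-\bn}\subseteq cM.\]
By Lemma \ref{weights}(2), $c$ is a unit of $P$. It has a nonzero constant term, so its weight is zero, and $\bn=\one$. Now $P_\one\subseteq cM\subseteq P_\one$, so $M\cong cM=P_\one$. As $c$ is a unit of $\Rc$, we have $M=P_\one$, and the last assertion is Lemma \ref{weights}(3).
\end{proof}

\subsection{Proof of Theorem \ref{self-dual}}

Put $\Lambda=S_\infty/\lambda$ and $M=M_\infty/\lambda$. Then $M$ is a nonzero finite $\Rc$-module of depth $t=\dim\Rc$. Since $\Rc$ is a domain, $M$ is torsion-free, and in particular faithful. Hence $R_\infty/\lambda=\Rc$. This ring embeds in $\End_\Lambda(M)$, so it is finite over $\Lambda$.

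We next check that $M$ has rank one. The annihilator $J$ of $M_\infty$ lies in $\lambda R_\infty$. As $M_\infty$ has no $\lambda$-torsion, $J=\lambda J$, and so $J=0$. Thus $\lambda$ is a nonzerodivisor that generates a prime ideal. It follows that $R_\infty$ is a domain and that its localization at $(\lambda)$ is a discrete valuation ring. The localization of $M_\infty$ there is free. So the rank of $M$ over $\Rc$ is the generic rank of $M_\infty$, which is at most one by (3) and Nakayama's lemma.

The module $\omega=\Hom_\Lambda(\Rc,\Lambda)$ is the canonical module of $\Rc$ \cite[Theorem 3.3.7]{BH}, so $\omega\cong P_\two$. By (2),
\[M\cong\Hom_\Lambda(M,\Lambda)=\Hom_\Rc(M,\omega).\]
Proposition \ref{key} gives $M\cong P_\one$, which needs exactly $2^k$ generators.

Let $\langle\ ,\ \rangle$ be the $\Lambda$-valued pairing on $M$. Proposition \ref{key} also says that the functionals $h\mapsto\langle hf,f'\rangle$ span $\omega$. If $h\in\Rc$ kills $M/m_\Lambda M$, then every element of $\omega$ therefore sends $h$ into $m_\Lambda$. Being Cohen--Macaulay, $\Rc$ is free over $\Lambda$, so $h\in m_\Lambda\Rc$. \qed

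\section{The Patched Module}\label{sec:patching}

\subsection{Spaces of automorphic forms}

For an open subgroup $L\subseteq KZ$ containing $F^\times$, put $H(L)=H^d(X_L,\O)_m$. This is a finite free $\O$-module. Here we discard the finitely many Hecke operators that are not defined at level $L$; by Chebotarev, discarding finitely many more changes nothing. We use the following standard facts.

\begin{itemize}
\item[(A1)] Since $\rhobar$ is irreducible, $H^j(X_L,\O)_m=0$ for $j\ne d$. For modular curves, $H^1_c$ and $H^1$ agree after localization at $m$.
\item[(A2)] $H(L)\otimes\Ebar=\bigoplus_\pi(\pi_f^L)^{\oplus2^d}$, where $\pi$ runs once over the representations with $\rhobar_\pi\cong\rhobar$. Each $\pi$ is determined by almost all of its Hecke eigenvalues. If $d=1$, then $G_F$ acts on $H(L)$ and commutes with all double coset operators. After a fixed twist of this action, the summand for each $\pi$ of central character $\eta$ is $\pi_f^L\otimes\rho_\pi$ \cite{Car86}.
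\item[(A3)] At $v\nmid\ell$, the representation $\rho_\pi|_{G_v}$ corresponds to $\pi_v$ under the local Langlands and Jacquet--Langlands correspondences \cite{Car86,Tay89}. In particular, if $v\mid\D$ and $\pi_v^{K_v}\neq0$, then $\pi_v$ is a character and $\rho_\pi|_{G_v}$ is Steinberg. If $v\mid\ell$ and $\pi_v$ is unramified, then $\rho_\pi|_{G_v}$ is crystalline with Hodge--Tate weights $0$ and $1$ \cite{Kis08}.
\end{itemize}

Fix a place $w\notin\Sigma$ with $\Nm(w)\not\equiv1\pmod\ell$ and $\tr\rhobar(\Frob_w)\ne0$. If there were none, $\tr\rhobar$ would vanish outside $\ker\overline\e$. Then $\rhobar\cong\rhobar\otimes\overline\e$, which contradicts hypothesis (\ref{TW}).

From now on, every group denoted $L$ or $L'$ contains $\GL_2(\O_{F,w})$. Let $L^w\subset L$ be the subgroup of elements whose component at $w$ lies in $K_0(w)F_w^\times$. The operator $T_w$ is invertible on $H(L)$, and it factors as
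\begin{equation}\label{Tw}
H(L)\xrightarrow{\ \diag(1,\varpi_w)\ }H(L^w)\xrightarrow{\ \Tr\ }H(L).
\end{equation}
The group $K_0(w)F_w^\times/F_w^\times$ has pro-order prime to $\ell$. So the stabilizer in $D^\times/F^\times$ of any point of $(D_f^\times/L^w)\times\mathcal H$, which is finite, has order prime to $\ell$.

\begin{lemma}\label{descent}
Let $L'\unlhd L$ and $G=L/L'$. Then $H(L)=H(L')^G$ and $H(L)/\lambda=(H(L')/\lambda)^G$. If $G$ is an $\ell$-group, then $H(L')$ is free over $\O[G]$.
\end{lemma}

\begin{proof}
The group $G=L^w/L'^w$ acts on $X_{L'^w}$ with stabilizers of order prime to $\ell$. So there is a Hecke equivariant spectral sequence
\[H^i\big(G,H^j(X_{L'^w},\O)\big)\Longrightarrow H^{i+j}(X_{L^w},\O).\]
By (A1), it gives $H(L^w)=H(L'^w)^G$ and $H^i(G,H(L'^w))=0$ for $i>0$. By \eqref{Tw}, the $G$-map $H(L)\to H(L')$ is a retract of $H(L^w)\to H(L'^w)$. Hence $H(L)=H(L')^G$ and $H^i(G,H(L'))=0$ for $i>0$. This gives the statement modulo $\lambda$, and also $H^1(G,H(L')/\lambda)=0$. For an $\ell$-group, this vanishing makes $H(L')/\lambda$ free over $\F[G]$. Nakayama's lemma and a count of ranks then make $H(L')$ free over $\O[G]$.
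\end{proof}

Let $L^\circ$ be the common kernel of $\theta$ and $\eta\circ\Nrd$ on $L$, where $\Nrd$ is the reduced norm. It has index prime to $\ell$. Let $H(L,\theta)$ be the $\theta$-eigenspace of $L$ in $H(L^\circ)$. Apply Lemma \ref{descent} to $(KF^\times)^\circ\unlhd(KZ)^\circ$. It shows that $H(KZ,\theta)$ is the module $H$ of Theorem \ref{endo}. Since $Z$ acts through $\overline\eta$ on the eigenspace defining $\nu$, it also shows that
\begin{equation}\label{nu}
\nu=2^{-d}\dim_\F\big(H(KZ,\theta)/\lambda\big)[m].
\end{equation}

\subsection{Taylor--Wiles levels}

Let $Q$ be empty or one of the sets $Q_n$; note that $w\notin Q$. Let $\Delta_Q$ be the maximal $\ell$-quotient of $\prod_{v\in Q}(\O_F/v)^\times$. Let $L_0(Q)\subseteq KZ$ consist of the elements with component in $K_0(v)F_v^\times$ at each $v\in Q$. The ratio of the first diagonal entry to the second defines $L_0(Q)\to\Delta_Q$; call its kernel $L_Q$. For $v\in Q$, let $U_v$ be the double coset operator of $\diag(\varpi_v,1)$. Let $H_Q$ be the summand of $H(L_Q,\theta)$ on which each $U_v$ has residual eigenvalue $\alpha_v$. Thus $H_\es=H(KZ,\theta)$.

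Let $\T_Q\subseteq\End_\O(H_Q)$ be generated by the $T_v$ for $v\notin\Sigma\cup Q$. It is reduced by (A2). A representation that is residually absolutely irreducible is defined over its ring of traces \cite{Car94}. So the $\rho_\pi$ glue to a deformation over $\T_Q$, and we obtain a surjection $R_Q\to\T_Q$. By (A3) and (M1), this deformation satisfies the condition defining $R_v$ at every $v\in\Sigma$.

We recall the standard local facts at $v\in Q$ (\cite[Lemma 2.44]{DDT}, \cite[\S\S1--2]{Tay06}). The universal deformation restricted to $G_v$ is a sum of two characters. The one lifting $\alpha_v$ factors on inertia through the $v$-part of $\Delta_Q$, and this defines a map $\O[\Delta_Q]\to R_Q$. Each $\pi_v$ that contributes to $H_Q$ is a principal series. The part of its fixed space where $U_v$ lifts $\alpha_v$ is a line, on which $\Delta_Q$ acts by that character. So the action of $\Delta_Q$ on $H_Q$ through $R_Q$ is its action as $L_0(Q)/L_Q$.

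\begin{prop}\label{finite}
We have $H_Q\cong M_Q^{\oplus2^d}$ for a $\T_Q$-module $M_Q$ such that:
\begin{enumerate}
\item $M_Q$ is free over $\O[\Delta_Q]$, and $(M_Q)_{\Delta_Q}\cong M_\es$ as $R_Q$-modules;
\item $M_Q\cong\Hom_\O(M_Q,\O)\cong\Hom_{\O[\Delta_Q]}(M_Q,\O[\Delta_Q])$ as $R_Q$-modules;
\item $M_\es[1/\ell]$ is free of rank one over $\T_\es[1/\ell]$.
\end{enumerate}
\end{prop}

\begin{proof}
If $d=0$, take $M_Q=H_Q$. If $d=1$ we argue as in \cite{Car94}. The map $\T_Q[G_F]\to M_2(\T_Q)$ is onto, by Burnside's theorem and Nakayama's lemma. Its kernel kills $H_Q$ by (A2). So $H_Q$ is an $M_2(\T_Q)$-module, and hence has the form $M_Q^{\oplus2}$. Part (3) follows from (A2), (A3) and (M1). By the Krull--Schmidt theorem over $R_Q$, it is enough to prove (1) and (2) with $H$ in place of $M$.

(1) By Lemma \ref{descent}, $H_Q$ is free over $\O[\Delta_Q]$. So its coinvariants are isomorphic to its invariants, which form the summand of $H(L_0(Q),\theta)$ where each $U_v$ lifts $\alpha_v$. We identify this summand with $H_\es$ by adding one place $v$ at a time.

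Put $q=\Nm(v)$. In the Hecke algebra of the lower level, let $B$ be the root of $X^2-T_vX+qS_v$ lifting $\beta_v$. The map $f\mapsto U_vf-Bf$ lands in the required summand. Since $U_vf=T_vf-\diag(1,\varpi_v)f$, its composite with the trace is
\[qT_v-(q+1)B\equiv\alpha_v-\beta_v,\]
which is a unit. So the map is split injective. Its source and target have the same rank, because a principal series with an Iwahori fixed vector is unramified and contributes a line to each. Hence it is an isomorphism. It is $R_Q$-linear because it commutes with the Hecke operators away from $\Sigma\cup Q$.

(2) Let $(\ ,\ )$ be the cup product on $H^1(X_{L^\circ},\O)$ if $d=1$. If $d=0$, let
\[(f,f')=\sum_{x\in X_{L^\circ}}\frac{f(x)f'(x)}{|\Gamma_x|},\]
where $\Gamma_x$ is the stabilizer of $x$ in $D^\times/F^\times$. These pairings are invariant under translation by $D_f^\times$, and they make pullback adjoint to trace.

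Define $W\in D_f^\times$ by (M2) at $v\in\Sigma$ prime to $\ell\D$, by \eqref{AL} with $n=1$ at $v\in Q$, and by $W_v=1$ elsewhere. The map $g^*=\Nrd(g)W^{-1}g^{-1}W$ preserves $L=L_Q$ and $\theta$. So translation by $W$, followed by multiplication by the locally constant function $\eta^{-1}\circ\Nrd$, is an isomorphism $\tau$ from the $\theta$-eigenspace of $L$ to the $\theta^{-1}$-eigenspace. Put $\langle f,f'\rangle=(f,\tau f')$. As $Z$ acts by $\eta$, the adjoint of $[LgL]$ is $[Lg^*L]$ for $g$ supported outside $\Sigma$. In particular, the $T_v$ and $U_v$ are self-adjoint.

If $d=1$, this pairing is perfect on $H(L,\theta)$ by Poincar\'e duality and (A1). If $d=0$, the same construction at level $L^w$ gives a perfect pairing, since the weights $|\Gamma_x|$ are units there. The trace $H(L^w,\theta)\to H(L,\theta)$ is onto by \eqref{Tw}, and
\[\langle\Tr f,f'\rangle_L=\langle f,f'\rangle_{L^w}.\]
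So the pairing at level $L$ has values in $\O$. A function $f'$ that is nonzero modulo $\lambda$ remains so at level $L^w$, and hence pairs to a unit with some $\Tr f$. Thus the pairing at level $L$ is perfect in this case too.

Passing to the summand $H_Q$ gives $H_Q\cong\Hom_\O(H_Q,\O)$ over $\T_Q$. The second isomorphism in (2) holds because $\Hom_\O(\O[\Delta_Q],\O)\cong\O[\Delta_Q]$.
\end{proof}

\subsection{Patching}

We use the pigeonhole construction of \cite{Dia,Kis}, carrying the pairing along. Call the framing variables $u_{r+1},\dots,u_t$. Send $1+u_1,\dots,1+u_r$ to generators of the $r$ cyclic factors of $\Delta_{Q_n}$. This gives
\[\O[\Delta_{Q_n}][[u_{r+1},\dots,u_t]]=S_\infty/J_n,\qquad J_n\subseteq m_{S_\infty}^n.\]
Put $N_n=M_{Q_n}[[u_{r+1},\dots,u_t]]$. By Proposition \ref{finite}, it is free over $S_\infty/J_n$ of rank $h=\operatorname{rank}_\O M_\es$, and $N_n/(u_1,\dots,u_t)\cong M_\es$. It also has a perfect $S_\infty/J_n$-valued pairing for which $R_{Q_n}^\square$ is self-adjoint.

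Proposition \ref{TWprimes} and the local conditions give a surjection
\[R_\infty\to\T_{Q_n}[[u_{r+1},\dots,u_t]].\]
This makes $N_n$ an $R_\infty$-module. Lift the map from $S_\infty$ to this quotient to a local map $\phi_n:S_\infty\to R_\infty$. Choose a basis of $N_n$ that lifts a fixed basis of $M_\es$.

For $n\ge i$, we have $N_n/m_{S_\infty}^i=(S_\infty/m_{S_\infty}^i)^h$. This module has finite length independent of $n$, so a fixed power of $m_{R_\infty}$ kills it. There are therefore only finitely many possibilities for its $R_\infty$-action and its pairing. Pass to a subsequence along which these are eventually constant for each $i$, and along which each $\phi_n(u_j)$ converges in the compact set $m_{R_\infty}$.

In the limit we obtain a local map $S_\infty\to R_\infty$ and a compatible $R_\infty$-action on $M_\infty=S_\infty^h$. We also obtain a perfect $S_\infty$-valued pairing for which $R_\infty$ is self-adjoint. So conditions (1) and (2) of Theorem \ref{self-dual} hold. Furthermore,
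\[M_\infty/(u_1,\dots,u_t)=M_\es,\]
and the image of $R_\infty$ in $\End_\O(M_\es)$ is $\T_\es$, because both are closed and they agree modulo every power of $\lambda$. By Proposition \ref{finite}(3), condition (3) holds at the preimage of any minimal prime of $\T_\es$.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{nu}, the self-duality of $M_\es$, and Theorem \ref{self-dual},
\[\nu=\dim_\F(M_\es/\lambda)[m]=\dim_\F M_\es/mM_\es=\dim_\F M_\infty/m_{R_\infty}M_\infty=2^k.\qedhere\]
\end{proof}

\subsection{Endomorphisms of Hecke modules}\label{ssec:end}

\begin{proof}[Proof of Theorem \ref{endo}]
Take $M=M_\es$, and note that $\T=\T_\es$. The image of $m_{S_\infty}R_\infty$ in $\T$ is $\lambda\T$. So the last assertion of Theorem \ref{self-dual} shows that $\T/\lambda$ acts faithfully on $M/\lambda$. Equivalently,
\[\T[1/\ell]\cap\End_\O(M)=\T.\]
By Proposition \ref{finite}(3), the left side is $\End_\T(M)$.
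\end{proof}

Finally, let $v\mid\ell$. The operators $T_v$ and $S_v$ act by scalars on the summand of $H_\es\otimes\Ebar$ belonging to each $\pi$, so they lie in $\T[1/\ell]$. They preserve $H_\es\cong M^{\oplus2^d}$, so they lie in $\T$. Hence they act by scalars on $(H_\es/\lambda)[m]$. Including them in the Hecke algebra, as in \cite{Man}, therefore gives the same eigenspace and the same multiplicity $2^k$.

\begin{thebibliography}{Man24}
\footnotesize

\bibitem[BG03]{BG} W. Bruns and J. Gubeladze, \emph{Divisorial linear algebra of normal semigroup rings}, Algebr. Represent. Theory \textbf{6} (2003), 139--168.

\bibitem[BH98]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge Univ. Press, 1998.

\bibitem[BDJ10]{BDJ} K. Buzzard, F. Diamond and F. Jarvis, \emph{On Serre's conjecture for mod $\ell$ Galois representations over totally real fields}, Duke Math. J. \textbf{155} (2010), 105--161.

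\bibitem[Car86]{Car86} H. Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 409--468.

\bibitem[Car94]{Car94} H. Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. \textbf{165} (1994), 213--237.

\bibitem[CHT08]{CHT} L. Clozel, M. Harris and R. Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES \textbf{108} (2008), 1--181.

\bibitem[DDT97]{DDT} H. Darmon, F. Diamond and R. Taylor, \emph{Fermat's last theorem}, in Elliptic curves, modular forms and Fermat's last theorem, Int. Press, 1997, 2--140.

\bibitem[Dia97]{Dia} F. Diamond, \emph{The Taylor--Wiles construction and multiplicity one}, Invent. Math. \textbf{128} (1997), 379--391.

\bibitem[DL26]{DL} A. Dotto and B. V. Le Hung, \emph{Gelfand--Kirillov dimension and mod $p$ cohomology for inner forms of $\GL_2$}, arXiv:2604.15164.

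\bibitem[FS24]{FS} D. Funck and J. Shotton, \emph{Singularities of Steinberg deformation rings}, arXiv:2409.17812.

\bibitem[Ish22]{Ish} S. Ishiro, \emph{Local log-regular rings vs.\ toric rings}, arXiv:2209.04828.

\bibitem[IKM22]{IKM} S. B. Iyengar, C. B. Khare and J. Manning, \emph{Congruence modules and the Wiles--Lenstra--Diamond numerical criterion in higher codimensions}, arXiv:2206.08212.

\bibitem[KW09]{KW} C. Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture (II)}, Invent. Math. \textbf{178} (2009), 505--586.

\bibitem[Kis08]{Kis08} M. Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. \textbf{21} (2008), 513--546.

\bibitem[Kis09]{Kis} M. Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. \textbf{170} (2009), 1085--1180.

\bibitem[Man21]{Man} J. Manning, \emph{Patching and multiplicity $2^k$ for Shimura curves}, Algebra Number Theory \textbf{15} (2021), 387--434; arXiv:1902.06878.

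\bibitem[Man24]{Man2} J. Manning, \emph{Mod $\ell$ multiplicities in certain $U(4)$ Shimura varieties}, arXiv:2410.08795.

\bibitem[MS19]{MS} J. Manning and J. Shotton, \emph{Ihara's lemma for Shimura curves over totally real fields via patching}, arXiv:1907.06043.

\bibitem[Rib90]{Rib} K. Ribet, \emph{Multiplicities of Galois representations in Jacobians of Shimura curves}, Israel Math. Conf. Proc. \textbf{3} (1990), 221--236.

\bibitem[Sho16]{Sho} J. Shotton, \emph{Local deformation rings for $\GL_2$ and a Breuil--M\'ezard conjecture when $\ell\ne p$}, Algebra Number Theory \textbf{10} (2016), 1437--1475.

\bibitem[Tay89]{Tay89} R. Taylor, \emph{On Galois representations associated to Hilbert modular forms}, Invent. Math. \textbf{98} (1989), 265--280.

\bibitem[Tay06]{Tay06} R. Taylor, \emph{On the meromorphic continuation of degree two $L$-functions}, Doc. Math., Extra Vol. (2006), 729--779.

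\bibitem[W{\l}o99]{Wlo} J. W{\l}odarczyk, \emph{Toroidal varieties and the weak factorization theorem}, arXiv:math/9904076, \S7.5.

\end{thebibliography}

\end{document}
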